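\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\spl}{\mathrm{spl}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

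\title{Counterexamples to Geometric Manin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Geometric Manin's Conjecture. The variety of collinear triples of points in $\PP^6$ is a smooth rational Fano variety of Picard rank two. We classify its families of free rational curves and find two Manin components throughout one chamber of the cone of nef curves and one throughout the other. Related varieties give counterexamples in every dimension $\geq 13$, examples with arbitrarily many Manin components, and examples where the number of Manin components oscillates along a ray with any prescribed period.
\end{abstract}

\maketitle

\section{Introduction}

A smooth Fano variety $X$ may carry many families of free rational curves of one numerical class $\alpha$. Geometric Manin's Conjecture, which originates in work of Lehmann and Tanimoto \cite{LT19}, asserts that the surplus is explained by an explicit list of maps $Y \to X$. The components of $\Mor(\PP^1,X,\alpha)$ that do not come from such a map are the \textit{Manin components}. Their number should not depend on $\alpha$ once $\alpha$ is sufficiently positive, and it should be one when $X$ is rational. Burke and Jovinelly proved this for all smooth Fano threefolds \cite{BJ}.

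We show that the conjecture fails in higher dimension, on a classical variety. Let $X_{m,n}$ be the variety of length $m$ subschemes of $\PP^n$ that lie on a line. It is a $\PP^m$-bundle over the Grassmannian of lines. The class of a curve in $X_{m,n}$ is a pair of integers $(d,a)$, where $d$ is the degree of the scroll swept out by the lines and $a$ is the degree of the curve swept out by the points.

\begin{thm}\label{thm: triples}
The variety $X = X_{3,6}$ is a smooth rational Fano variety of dimension $13$, and $\Nef_1(X) = \{(d,a) : d \geq 0,\ 2a \geq 3d\}$. Suppose $\alpha = (d,a)$ satisfies $d \geq 1$ and $2a \geq 3d+2$. Then $\Mor(\PP^1,X,\alpha)$ has exactly two Manin components if $a < 2d$, and exactly one if $a \geq 2d$.
\end{thm}

\subsection{Geometric Manin's Conjecture}
Manin components are defined in Definition \ref{def: manin}. We take the following statement from \cite[Conjecture~1.3]{BJ}.

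\begin{conj}[Geometric Manin's Conjecture]\label{conj: GMC}
For every smooth complex Fano variety $X$ one can find $\tau \in \Nef_1(X)_{\ZZ}$ such that each integral class in $\tau + \Nef_1(X)$ is represented by exactly $|\Br(X)|$ Manin components of $\Mor(\PP^1,X)$.
\end{conj}

A weaker form, stated in \cite[Section~4.2]{Tan21}, replaces $|\Br(X)|$ with an unspecified constant. Both cases of Theorem \ref{thm: triples} occur in every translate of the nef cone, so both forms are false. Taking products, we obtain the following.

\begin{thm}\label{thm: GMC false}
For all $r \geq 1$ and $N \geq 13r$ there is a smooth Fano variety $X$ of dimension $N$ with $\Br(X) = 0$ that has the following property. For every $\tau \in \Nef_1(X)_{\ZZ}$ and every $0 \leq j \leq r$, some integral class in $\tau + \Nef_1(X)$ is represented by exactly $2^j$ Manin components. In particular, Conjecture \ref{conj: GMC} fails in every dimension $\geq 13$, whatever constant is put in place of $|\Br(X)|$.
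\end{thm}

\subsection{Main Results}
Theorem \ref{thm: triples} is a special case of a classification of free curves on $X_{m,n}$. A map $\PP^1 \to X_{m,n}$ determines a Hirzebruch surface $\mathbb{F}_e$, ruled by the lines, and a curve $C \subset \mathbb{F}_e$ of degree $m$ over $\PP^1$, traced by the points. We call the map \textit{balanced} if $e \leq 1$. We call it \textit{split} if $C$ is the disjoint union of the negative section and a curve of degree $m-1$ over $\PP^1$.

\begin{thm}\label{thm: main}
Let $m \geq 3$ and $n \geq \binom{m+1}{2}$. Then $X = X_{m,n}$ is a smooth rational Fano variety of Picard rank two, and $\Nef_1(X) = \{(d,a) : d \geq 0,\ 2a \geq md\}$. Suppose $\alpha = (d,a)$ satisfies $d \geq 1$ and $2a - md \geq m-1$.
\begin{enumerate}
\item Exactly one component $M^{\bal}_\alpha \subset \Mor(\PP^1,X,\alpha)$ generically parameterizes balanced free curves. It is a Manin component.
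\item There is another component that generically parameterizes free curves if and only if
\[ \alpha = u\,(2,m) + e\,(1,m-1) \quad \text{for integers } u \geq 0,\ e \geq 2. \]
This component $M^{\spl}_\alpha$ is unique, and its general member is split.
\item $M^{\spl}_\alpha$ is a Manin component if and only if $u \geq 1$. In this case its general member is very free.
\end{enumerate}
\end{thm}

The failure of the conjecture persists if one averages over classes or restricts to a single ray.

\begin{cor}\label{cor: average}\leavevmode
\begin{enumerate}
\item On $X_{3,6}$, the number of Manin components of anticanonical degree at most $T$ is asymptotic to $\frac{11}{9}$ times the number of integral nef classes of anticanonical degree at most $T$.
\item Let $X_{m,n}$ be as in Theorem \ref{thm: main} and let $\alpha_0 = (3,3m-4)$, a class interior to the nef cone. For $N \geq m-1$, the class $N\alpha_0$ has two Manin components if $m-2$ divides $N$, and one otherwise.
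\end{enumerate}
\end{cor}

The split curves come from the degree $m$ cover $Y \to X_{m,n}$ that chooses one of the $m$ points. Conjecture \ref{conj: GMC} discards the curves coming from a cover only if a multiple of the ramification divisor moves or the cover is face contracting. Neither holds for $Y$. For a Galois cover this would be harmless, because the resulting classes would lie on the boundary of the nef cone. Our cover is not Galois, and its classes span a cone of full dimension.

These examples suggest counting only the components whose general member lifts to no cover of degree greater than one. In the range of Theorem \ref{thm: main}, $M_\alpha^{\bal}$ is the only such component of free curves. We do not prove the amended conjecture in general, and we do not know whether Conjecture \ref{conj: GMC} holds in dimensions $4$ through $12$.

\subsection{Outline}
Section \ref{sec: background} fixes definitions. Section \ref{sec: covers} proves two lemmas for recognizing Manin components. Section \ref{sec: variety} describes $X_{m,n}$ and its cover $Y$. Section \ref{sec: curves} classifies free curves by the splitting type of their scroll. Section \ref{sec: proof} proves the results above.

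\subsection{History}
Geometric Manin's Conjecture was introduced in \cite{LT19} to correct an irreducibility assumption in Batyrev's heuristic for Manin's Conjecture. It was developed further in \cite{BLRT, Tan21}, and \cite{LT26a} discusses a version in positive characteristic. The list of maps it discards is modeled on the exceptional set of Lehmann, Sengupta, and Tanimoto \cite{LST}. It is known for homogeneous varieties, toric varieties, del Pezzo surfaces, and many hypersurfaces; see \cite[Section~4.3]{Tan21} for references. The proof for threefolds in \cite{BJ} uses the theorem that a smooth Fano threefold has no adjoint rigid $a$-cover \cite[Theorem~5.4]{BLRT}. The recent counterexample in \cite{LT26b} concerns a different statement, Manin's Conjecture for rational points on almost Fano varieties.

The closest earlier example is $X_{2,n} = \mathrm{Hilb}^2(\PP^n)$. Le Rudulier \cite{LeR} showed that split pairs form an accumulating thin set on the Hilbert scheme of two points of $\PP^2$ and of $\PP^1 \times \PP^1$. Sawin \cite{Saw} showed that freeness does not detect this set on $\mathrm{Hilb}^2(\PP^n)$. Families of curves coming from such double covers are discussed in \cite{LT19, Tan21, BJ}. These covers are Galois and face contracting, so they are consistent with Conjecture \ref{conj: GMC}.

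Our extra component combines two classical ideas. Stratifying curves on scrolls by the splitting type of the scroll goes back to Maroni \cite{Mar}, and for $m=3$ the split curves lie just beyond his bound for connected trigonal curves. They are also the geometric counterpart of the reducible binary cubic forms that fill the cusp in Davenport's count of cubic forms; see \cite{BST}. For classifying stacks, the need to remove disconnected torsors is familiar \cite{DY, LS}.

\section{Background and Notation}\label{sec: background}

We work over $\CC$. For a smooth projective variety $X$, $\Nef_1(X) \subset N_1(X)$ is the cone dual to the cone of effective divisors. Projective bundles parameterize lines. Components of $\Mor(\PP^1,X)$ are irreducible components with their reduced structure.

A map $\varphi : \PP^1 \to X$ is \textit{free} if every summand of $\varphi^*\TT_X$ has degree $\geq 0$, and \textit{very free} if every summand has degree $\geq 1$. A component $M$ is \textit{dominant} if the map $\ev_0 : M \to X$, $\varphi \mapsto \varphi(0)$, is dominant. We use the following standard facts \cite[Sections~II.1,~II.3]{Kol}.
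\begin{itemize}
\item Every component of $\Mor(\PP^1,X,\alpha)$ has at least the \textit{expected dimension} $-K_X . \alpha + \dim X$. At a free curve, $\Mor(\PP^1,X,\alpha)$ is smooth of this dimension.
\item A component is dominant if and only if its general member is free. The evaluation map to $X$ is smooth on the universal family of free curves, and the class of a free curve is nef.
\item The deformations of a very free curve $\varphi$ that fix $\varphi(0)$ sweep out a dense subset of $X$.
\end{itemize}

For a nef divisor $L$ on a smooth projective variety $Y$, let $a(Y,L)$ be the infimum of those $t$ for which $K_Y + tL$ is pseudoeffective if $L$ is big, and let $a(Y,L) = \infty$ otherwise. For a morphism $f : Y \to X$ we write $K_{Y/X} = K_Y - f^*K_X$.

\begin{defn}[{\cite[Definitions~3.3,~3.4]{BJ}, \cite[Definition~4.3]{Tan21}}]\label{def: manin}
Let $X$ be a smooth Fano variety and $Y$ a smooth projective variety. Let $f : Y \to X$ be generically finite onto its image.
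\begin{enumerate}
\item $f$ is an \textit{$a$-cover} if it is dominant of degree $>1$ and $a(Y,-f^*K_X) = 1$. An $a$-cover is \textit{adjoint rigid} if $\kappa(K_{Y/X}) = 0$. It is \textit{face contracting} if $f_*$ is not injective on $\{\gamma \in \Nef_1(Y) : K_{Y/X}.\gamma = 0\}$.
\item $f$ is a \textit{breaking map} if $a(Y,-f^*K_X) > 1$, or if $f$ is an $a$-cover that has $\kappa(K_{Y/X}) > 0$ or is face contracting.
\item A component $M \subset \Mor(\PP^1,X)$ is \textit{accumulating} if, for some breaking map $f$, a component of $\Mor(\PP^1,Y)$ maps dominantly and generically finitely to $M$. Otherwise $M$ is a \textit{Manin component}.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem: nondominant}
The curves in a nondominant component sweep out a subvariety whose resolution has $a$-invariant greater than one \cite[Proposition~4.2]{LT19}. Thus every Manin component is dominant. On the other hand, if $f$ is dominant then $K_{Y/X}$ is effective, so $a(Y,-f^*K_X) \leq 1$. Equality holds if $K_{Y/X}$ has degree zero on a nonconstant free curve in $Y$.
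\end{rem}

\section{Recognizing Manin Components}\label{sec: covers}

To prove that a component is Manin, we must control every cover to which its curves lift, including covers to which the universal family lifts only after a finite base change. The first lemma does this by monodromy.

\begin{lem}\label{lem: lifting}
Let $Z$ be a smooth projective variety and $Z^\circ \subset Z$ a simply connected, dense, Zariski open subset. Let $M \subset \Mor(\PP^1,Z,\gamma)$ be a dominant component. Suppose that
\begin{enumerate}
\item the general fiber of $\ev_0 : M \to Z$ is irreducible, and
\item $D.\gamma > 0$ for every prime divisor $D \subset Z$ that meets $Z^\circ$.
\end{enumerate}
Let $g : Z' \to Z$ be a dominant, generically finite morphism from a projective variety. If a Zariski dense set of members of $M$ lift to $Z'$, then $g$ is birational.
\end{lem}

\begin{proof}
Choose a reduced divisor $B \subset Z$ containing $Z \setminus Z^\circ$ such that $g$ is finite \'etale over $Z^* = Z \setminus B$. The evaluation map is smooth along free curves, so there the preimage of $B$ is a reduced divisor in $M \times \PP^1$. By generic smoothness, this divisor is finite \'etale over a smooth dense open subset $M^* \subset M$. Its complement $\mathcal{C} \subset M^* \times \PP^1$ is then a topological fiber bundle over $M^*$. Pick $\varphi \in M^*$ that lifts to $Z'$, and let $C^* = \varphi^{-1}(Z^*)$ be the corresponding fiber.

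Pull the cover $g^{-1}(Z^*) \to Z^*$ back to $\mathcal{C}$. By (1), $\CC(Z)$ is algebraically closed in $\CC(M)$. Hence the pullback is connected over $\mathcal{C} \cap (M^* \times \{0\})$, and therefore over $\mathcal{C}$. So $\pi_1(\mathcal{C})$ acts transitively on the sheets. The image of $\pi_1(C^*)$ is a normal subgroup of $\pi_1(\mathcal{C})$, and it fixes the sheet given by the lift of $\varphi$. It therefore fixes every sheet.

By (2) and the choice of $M^*$, $\varphi$ crosses each component of $B$ that meets $Z^\circ$ transversely at a smooth point of $B$. Thus a small loop around any such component acts trivially on the sheets. These loops normally generate the kernel of $\pi_1(Z^*) \to \pi_1(Z^\circ) = 1$. Hence the connected cover $g^{-1}(Z^*) \to Z^*$ has trivial monodromy, and $\deg g = 1$.
\end{proof}

The second lemma shows that certain covers are not breaking maps on any birational model.

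\begin{lem}\label{lem: not breaking}
Let $X$ be a smooth Fano variety and $f : Z \to X$ a finite surjective morphism from a smooth variety, with ramification divisor $R$. Suppose $\kappa(R) = 0$, and suppose $N^1(Z)$ is spanned by $f^*N^1(X)$ and the components of $R$. If a smooth projective variety $Z'$ with a morphism $f' : Z' \to X$ is birational to $Z$ over $X$, then $f'$ is not a breaking map.
\end{lem}

\begin{proof}
Since $Z$ is the normalization of $X$ in $\CC(Z')$, the map $f'$ factors through a birational morphism $\mu : Z' \to Z$. As $Z$ is smooth, $K_{Z'/X} \sim \mu^*R + E$, where $E$ is effective, $\mu$-exceptional, and contains every $\mu$-exceptional divisor. Hence $\kappa(K_{Z'/X}) = \kappa(R) = 0$.

A nef class $\gamma$ with $K_{Z'/X}.\gamma = 0$ has degree zero on each component of $\mu^*R + E$. These components and $f'^*N^1(X)$ span $N^1(Z')$, so $\gamma$ is determined by $f'_*\gamma$. Thus $f'$ is not face contracting. Finally, $a(Z',-f'^*K_X) \leq 1$ by Remark \ref{rem: nondominant}.
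\end{proof}

\section{Collinear Points in Projective Space}\label{sec: variety}

From now on $m \geq 3$ and $n \geq \binom{m+1}{2}$. Let $V = \CC^{n+1}$, let $G = \Gr(2,V)$, and let $S \subset V \otimes \OO_G$ be the tautological subbundle.

\subsection{The Variety $X$}
We have $X = X_{m,n} = \PP_G(\Sym^m S)$. A point of $X$ is a pair $(W,[c])$, where $W \subset V$ has dimension two and $c = v_1 \cdots v_m \in \Sym^m W$ is nonzero. It corresponds to the divisor $[v_1] + \dots + [v_m]$ on the line $\PP(W)$. The variety $X$ is smooth and rational of dimension $2n-2+m$. In particular $X$ is simply connected and $\Br(X) = 0$.

\medskip
\noindent\textbf{Generators for $N^1(X)$ and $N_1(X)$:} Let $H$ be the pullback of $c_1(S^\vee)$, and let $\OO(-A) \subset \Sym^m S$ be the tautological line bundle. The classes $H$ and $A$ are a basis of the Picard group. We write $\alpha = (d,a)$ when $H.\alpha = d$ and $A.\alpha = a$. Under the embedding $X \subset G \times \PP(\Sym^m V)$, $H$ and $A$ are the restrictions of the ample generators of the two factors. Any combination of them with positive coefficients is therefore ample.

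\medskip
\noindent\textbf{Anticanonical Divisor:} Since $c_1(\Sym^m S) = -\binom{m+1}{2}H$, the relative Euler sequence gives
\begin{equation}\label{eq: canonical}
-K_X = (m+1)A + \Big(n+1-\tbinom{m+1}{2}\Big)H.
\end{equation}
Thus $X$ is Fano. On $X_{3,6}$ we have $-K_X = 4A + H$.

\medskip
\noindent\textbf{Effective Divisors:} The discriminant is a $\GL(W)$-equivariant polynomial map $\Sym^m W \to (\det W)^{m(m-1)}$ of degree $2m-2$. It defines a divisor
\[ \Delta \sim (m-1)(2A - mH), \]
supported on the forms with a repeated factor. As $H$ and $\Delta$ are effective, nef classes satisfy $d \geq 0$ and $2a \geq md$. The converse is proved in Corollary \ref{cor: nef}.

\subsection{The Cover $Y$}
Let $F = \PP_G(S)$ be the variety of flags $\ell \subset W \subset V$ with $\dim \ell = 1$ and $\dim W = 2$. Let $L \subset S$ be its tautological line bundle and $h = c_1(L^\vee)$. Set $Y = \PP_F(\Sym^{m-1}S)$, with tautological line bundle $\OO(-A')$. Multiplication of forms defines a finite morphism of degree $m$,
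\[ f : Y \to X, \qquad (\langle v \rangle, W, [g]) \mapsto (W,[vg]), \]
and $f^*A = h + A'$. The $m$-th fiber power of $F$ over $G$ has quotient $X$ by $\mathfrak{S}_m$ and quotient $Y$ by $\mathfrak{S}_{m-1}$. So $f$ has monodromy group $\mathfrak{S}_m$.

Let $R \subset Y$ be the prime divisor on which $v$ divides $g$, and let $U = Y \setminus R$. The map $f$ is \'etale on $U$, since there $[v]$ is a simple root of $vg$. The divisor $R$ is the zero scheme of $\OO(-A') \to \Sym^{m-1}S \to (S/L)^{m-1}$. Therefore
\begin{equation}\label{eq: R}
R \sim A' + (m-1)(h - H) \sim (m-2)h + f^*\big(A - (m-1)H\big).
\end{equation}
We also have $-K_Y = mA' + 2h + \big(n - \binom{m}{2}\big)H$. Comparing with \eqref{eq: canonical} gives $K_{Y/X} \sim R$, so $R$ is the ramification divisor of $f$.

\begin{lem}\label{lem: cover}\leavevmode
\begin{enumerate}
\item $N^1(Y)$ is spanned by $f^*N^1(X)$ and $R$.
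\item $U$ is simply connected.
\item $\TT_U$ has a filtration by subbundles whose graded pieces are
\[ \mathcal{H}om(S/L,L)^{\otimes i} \ \ (1 \leq i \leq m-1), \qquad \mathcal{H}om(S/L,V/S), \qquad \mathcal{H}om(L,V/L). \]
\end{enumerate}
\end{lem}

\begin{proof}
The classes $h$, $f^*H$, $f^*A$ span $N^1(Y)$, so (1) follows from \eqref{eq: R} and $m \neq 2$.

The fiber of $U \to F$ is the space of splittings of $\Sym^{m-1}S \to (S/L)^{m-1}$. Thus $U$ is a torsor under the vector bundle $\mathcal{H}om\big((S/L)^{m-1}, L \cdot \Sym^{m-2}S\big)$, whose graded pieces are the $\mathcal{H}om(S/L,L)^{\otimes i}$. Since $F$ is simply connected, (2) follows. The last two bundles in (3) are the relative tangent bundle of $F \to \PP^n$ and the pullback of $\TT_{\PP^n}$.
\end{proof}

\section{Moduli Spaces of Free Curves}\label{sec: curves}

Fix $\alpha = (d,a)$ with $d \geq 0$. A morphism $\PP^1 \to X$ of class $\alpha$ consists of a rank two subbundle $E \subset V \otimes \OO$ of degree $-d$ and a line subbundle of $\Sym^m E$ of degree $-a$.

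\subsection{Splitting Types}
The bundle $E$ is isomorphic to
\[ E_e = \OO(-u) \oplus \OO(-u-e) \]
for unique integers $u,e \geq 0$ with $2u + e = d$. Let $x$ and $y$ stand for generators of the two summands. A section of $(\Sym^m E_e)(a)$ has the form
\[ c = \sum_{i=0}^m c_i\, x^{m-i}y^i, \qquad c_i \in H^0\big(\PP^1,\OO(a - mu - ie)\big). \]
Put
\[ k_e = a - mu - (m-1)e = \tfrac{1}{2}\big(2a - md - (m-2)e\big). \]
Then $c_m$ has degree $k_e - e$, $c_{m-1}$ has degree $k_e$, and the other coefficients have degree at least $k_e$. Let
\[ T_e \subset \Hom(E_e, V \otimes \OO) \times H^0\big((\Sym^m E_e)(a)\big) \]
be the open set of pairs $(\iota,c)$ such that $\iota$ is injective on every fiber and $c$ vanishes nowhere. Let $M_e$ be the image of the natural morphism $T_e \to \Mor(\PP^1,X,\alpha)$. The finitely many constructible sets $M_e$ partition $\Mor(\PP^1,X,\alpha)$, and each is irreducible or empty.

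\begin{lem}\label{lem: dimension}
If $k_e < 0$, every curve in $M_e$ lies in $\Delta$. If $k_e \geq 0$, then $M_e$ is nonempty, $\ev_0 : M_e \to X$ is dominant, and
\[ \dim M_e = -K_X.\alpha + \dim X + \max(e - k_e - 1, 0) - \max(e-1,0). \]
\end{lem}

\begin{proof}
If $k_e < 0$, then $c_{m-1} = c_m = 0$, so $x^2$ divides $c$.

Suppose $k_e \geq 0$. A general $\iota$ is injective on every fiber, because $E_e^\vee$ is globally generated and $\dim V \geq 3$. General coefficients $c_0,\dots,c_{m-1}$ have no common zero. So $T_e$ is nonempty. Write $\bar E$ for the fiber of $E_e$ at $0$. Restriction to $0$ is a linear map on the vector space containing $T_e$, and its image contains $\Hom(\bar E,V) \times x \cdot \Sym^{m-1}\bar E$. Since every binary form has a linear factor, $\ev_0$ is dominant.

The fibers of $T_e \to M_e$ are free orbits of $\Aut(E_e) \times \mathbb{G}_m$, a group of dimension $5 + \max(e-1,0)$. We have $\dim \Hom(E_e,V \otimes \OO) = (n+1)(d+2)$. Only $c_m$ can have negative degree, so Riemann--Roch gives
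\[ h^0\big((\Sym^m E_e)(a)\big) = (m+1)(a+1) - \tbinom{m+1}{2}d + \max(e-k_e-1,0). \]
The formula follows from \eqref{eq: canonical} and $\dim X = 2n-2+m$.
\end{proof}

\begin{prop}\label{prop: components}
The dominant components of $\Mor(\PP^1,X,\alpha)$ are the closures $\overline{M}_e$ for which either
\begin{enumerate}
\item $e \leq 1$ and $k_e \geq 0$, or
\item $e \geq 2$ and $k_e = 0$.
\end{enumerate}
There is at most one component of each kind, and components of different kinds are distinct. One of the second kind exists if and only if $\alpha = u\,(2,m) + e\,(1,m-1)$ for integers $u \geq 0$ and $e \geq 2$.
\end{prop}

\begin{proof}
Every component is the closure of some $M_e$ and has at least the expected dimension. For a dominant component, $k_e \geq 0$. By Lemma \ref{lem: dimension}, a stratum with $k_e \geq 0$ has at most the expected dimension, with equality exactly when $e \leq 1$ or $k_e = 0$. So every dominant component appears in the list and has the expected dimension.

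Conversely, each listed $M_e$ lies in a dominant component and has the expected dimension, so it is dense in that component. Disjoint constructible sets cannot be dense in the same component.

In case (1), the parity of $d$ determines $e$. In case (2), $(m-2)e = 2a - md$ determines $e$. The equations $d = 2u+e$ and $k_e = 0$ say precisely that $\alpha = u\,(2,m) + e\,(1,m-1)$.
\end{proof}

We denote these components by $M^{\bal}_\alpha$ and $M^{\spl}_\alpha$.

\begin{cor}\label{cor: nef}
$\Nef_1(X) = \{(d,a) : d \geq 0,\ 2a \geq md\}$.
\end{cor}

\begin{proof}
The classes $(0,1)$ and $(2,m)$ generate this cone. Proposition \ref{prop: components} with $e=0$ shows that both are classes of free curves. The other inclusion was noted in Section \ref{sec: variety}.
\end{proof}

\subsection{Fibers of the Evaluation Map}
We now check the hypotheses of Lemma \ref{lem: lifting} for balanced curves on $X$ and for the lifts of split curves to $Y$.

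\begin{lem}\label{lem: balanced}
Suppose $d \geq 1$ and $2a - md \geq m-1$. Then $M^{\bal}_\alpha$ exists and satisfies the hypotheses of Lemma \ref{lem: lifting} with $Z = Z^\circ = X$.
\end{lem}

\begin{proof}
Let $e \in \{0,1\}$ have the parity of $d$. Then $2k_e \geq (m-1) - (m-2) > 0$, so $k_e \geq 1 \geq e$. Hence $M^{\bal}_\alpha$ exists, and every $c_i$ has nonnegative degree. Restriction to $0$ is therefore a linear surjection onto $\Hom(\bar E,V) \times \Sym^m \bar E$.

The pairs in this product that represent a given point of $X$ form one orbit of the connected group $\GL(\bar E) \times \mathbb{G}_m$. So each fiber of $T_e \to X$ is open in the preimage of an irreducible variety under a linear surjection, and is irreducible or empty. As $T_e$ dominates $M^{\bal}_\alpha$, condition \ref{lem: lifting}(1) holds. Condition \ref{lem: lifting}(2) holds because $\alpha$ is interior to $\Nef_1(X)$ by Corollary \ref{cor: nef}.
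\end{proof}

\begin{lem}\label{lem: split}
Suppose $\alpha = u\,(2,m) + e\,(1,m-1)$ with $u \geq 0$ and $e \geq 2$. The general member of $M^{\spl}_\alpha$ is split and has the form $f \circ \psi$ for a morphism $\psi : \PP^1 \to U$. These lifts are dense in a dominant component $\widetilde{M}_\alpha \subset \Mor(\PP^1,Y)$, and every summand of $\psi^*\TT_Y \cong (f \circ \psi)^*\TT_X$ has degree at least $\min(u,e)$.

If $u \geq 1$, then $\widetilde{M}_\alpha$ satisfies the hypotheses of Lemma \ref{lem: lifting} with $Z = Y$ and $Z^\circ = U$.
\end{lem}

\begin{proof}
Since $k_e = 0$, we have $c_m = 0$ and $c_{m-1}$ is a constant. Thus $c = xg$, where
\[ g = c_0x^{m-1} + \dots + c_{m-1}y^{m-1}. \]
On the dense open set $T' \subset T_e$ where $c_{m-1} \neq 0$, the form $g$ is not divisible by $x$ at any point of $\PP^1$. The corresponding curve is therefore split. The flag $\iota(\OO(-u)) \subset \iota(E_e)$ and the form $\iota(g)$ define the lift $\psi : \PP^1 \to U$.

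We have $\psi^*L \cong \OO(-u)$ and $\psi^*(S/L) \cong \OO(-u-e)$, and the bundles $V/S$ and $V/L$ are globally generated. So the summands of the graded pieces in Lemma \ref{lem: cover}(3) have degree $ie$, at least $u+e$, and at least $u$, respectively. Hence every summand of $\psi^*\TT_Y$ has degree at least $\min(u,e)$. As $f$ is \'etale on $U$, $\psi^*\TT_Y \cong (f \circ \psi)^*\TT_X$. In particular $\psi$ is free, and $\Mor(\PP^1,Y)$ is smooth of dimension $\dim M^{\spl}_\alpha$ at $\psi$. The image of $T'$ in $\Mor(\PP^1,Y)$ dominates $M^{\spl}_\alpha$, so it is dense in a dominant component $\widetilde{M}_\alpha$.

Restriction of $(\iota,g)$ to $0$ is a linear surjection onto $\Hom(\bar E,V) \times \Sym^{m-1}\bar E$. The pairs representing a given point of $U$ form one orbit of $P \times \mathbb{G}_m$, where $P \subset \GL(\bar E)$ is the stabilizer of $\langle x \rangle$. This group is connected, so \ref{lem: lifting}(1) follows as in Lemma \ref{lem: balanced}.

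The map $T' \to U$, $(\iota,g) \mapsto \psi(0)$, is surjective. Indeed, $\GL(V)$ acts transitively on $F$, and for a fixed $\iota$ every $g$ with $c_{m-1} \neq 0$ is allowed. Suppose $u \geq 1$, and let $D \subset Y$ be a prime divisor meeting $U$. Choose $\psi$ with $\psi(0) \in D$. Since $\psi$ is very free, it has a deformation that fixes $\psi(0)$ and is not contained in $D$. Hence $D.\psi_*[\PP^1] > 0$, which is \ref{lem: lifting}(2).
\end{proof}

\begin{cor}\label{cor: rigid}
$f : Y \to X$ is an adjoint rigid $a$-cover that is not face contracting.
\end{cor}

\begin{proof}
Let $\gamma$ be the class of a curve $\psi$ as in Lemma \ref{lem: split} with $u \geq 1$. Then $R.\gamma = 0$, so $f$ is an $a$-cover by Remark \ref{rem: nondominant}. Every other prime divisor has positive degree on $\gamma$. Hence every member of $|jR|$ is supported on $R$, and so equals $jR$. Thus $\kappa(R) = 0$. By Lemma \ref{lem: cover}(1), $f_*$ is injective on the hyperplane $R^\perp \subset N_1(Y)$.
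\end{proof}

\section{Proof of the Main Theorems}\label{sec: proof}

We treat $X$ and its products together.

\begin{prop}\label{prop: manin}
Let $X' = X^r \times \PP^s$ with $r \geq 1$ and $s \geq 0$. Let $M$ be a component of $\Mor(\PP^1,X')$, written as a product of components, one for each factor. Suppose that each factor over $X$ is either $M^{\bal}_\alpha$ as in Lemma \ref{lem: balanced} or $M^{\spl}_\alpha$ with $u \geq 1$. If $s > 0$, suppose the last factor parameterizes nonconstant maps. Then $M$ is a Manin component.
\end{prop}

\begin{proof}
For $I \subset \{1,\dots,r\}$, let $Z_I \to X'$ be the finite cover obtained by replacing the factors of $X'$ indexed by $I$ with $Y$. Let $J$ index the split factors of $M$ and set $Z = Z_J$. Let $Z^\circ \subset Z$ be the open set in which each $Y$ is replaced with $U$. It is simply connected by Lemma \ref{lem: cover}(2). Replacing each $M^{\spl}_\alpha$ with $\widetilde{M}_\alpha$ gives a dominant component $\widetilde{M} \subset \Mor(\PP^1,Z)$ that dominates $M$.

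We claim $\widetilde{M}$ satisfies the hypotheses of Lemma \ref{lem: lifting}. Each factor does, by Lemmas \ref{lem: balanced} and \ref{lem: split}; the case of $\PP^s$ is immediate. Condition (1) clearly passes to products. For (2), let $D$ be a prime divisor meeting $Z^\circ$. Let $D_i$ be its restriction to a general copy of the $i$-th factor. The degree of $D$ on a curve is the sum of the degrees of the $D_i$ on the projections of that curve. For some $i$, $D$ dominates the product of the other factors. Then $D_i$ meets the $i$-th factor of $Z^\circ$, so its term is positive. The other terms are nonnegative, which proves the claim.

Now suppose $g : Y' \to X'$ is a breaking map and some component of $\Mor(\PP^1,Y')$ dominates $M$. Then $g$ is dominant. A general member of $M$ lifts to $Y'$ and meets the open set over which both $Y'$ and $Z$ are finite \'etale. So a general member of $\widetilde{M}$ lifts to a component of $Y' \times_{X'} Z$ that dominates $Z$. There are finitely many such components, so one of them receives lifts of a dense set of curves. By Lemma \ref{lem: lifting}, it is birational to $Z$. Therefore
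\[ \CC(X') \subset \CC(Y') \subset \CC(Z). \]

These intermediate fields correspond to groups $K$ with $(\mathfrak{S}_{m-1})^J \subset K \subset (\mathfrak{S}_m)^J$. Suppose the $i$-th coordinate of some $\sigma \in K$ lies outside $\mathfrak{S}_{m-1}$. Conjugating the $i$-th copy of $\mathfrak{S}_{m-1}$ by $\sigma$ shows that $K$ contains a second point stabilizer in the $i$-th copy of $\mathfrak{S}_m$. Since $m \geq 3$, the stabilizers of two distinct points generate $\mathfrak{S}_m$. So $K$ contains the whole $i$-th factor. It follows that $Y'$ is birational over $X'$ to $Z_I$ for some $I \subset J$.

The ramification divisor of $Z_I \to X'$ is the sum of the pullbacks of $R$ from the factors in $I$. It has Iitaka dimension zero by Corollary \ref{cor: rigid} and the K\"unneth formula. By Lemma \ref{lem: cover}(1), its components and the pullback of $N^1(X')$ span $N^1(Z_I)$. Lemma \ref{lem: not breaking} now shows that $g$ is not a breaking map, a contradiction.
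\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The first assertions were proved in Section \ref{sec: variety} and Corollary \ref{cor: nef}. Proposition \ref{prop: components} and Lemmas \ref{lem: balanced} and \ref{lem: split} give the list of dominant components, and show that the general member of $M^{\spl}_\alpha$ is very free when $u \geq 1$. By Proposition \ref{prop: manin} with $r = 1$ and $s = 0$, $M^{\bal}_\alpha$ is Manin, and so is $M^{\spl}_\alpha$ when $u \geq 1$.

It remains to show that $M^{\spl}_\alpha$ is accumulating when $u = 0$. In this case the lifts $\psi$ lie in fibers of the smooth morphism $Y \to \PP^n$ that remembers $\ell$. Let $Q \to \PP^n$ be a double cover branched along a smooth quadric, and let $Y' = Y \times_{\PP^n} Q$. Then $Y'$ is smooth and finite over $X$. The divisor $K_{Y'/X}$ is the sum of the pullbacks of $R$ and of an ample divisor on $Q$, so $\kappa(K_{Y'/X}) > 0$. Each $\psi$ lifts to $Y'$, and $K_{Y'/X}$ has degree zero on the lift. Hence a dominant component of $\Mor(\PP^1,Y')$ maps dominantly and generically finitely to $M^{\spl}_\alpha$. By Remark \ref{rem: nondominant}, $Y' \to X$ is an $a$-cover, so it is a breaking map.
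\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: triples}]
When $m = 3$, every integral class is $u\,(2,3) + e\,(1,2)$ for the integers $u = 2d - a$ and $e = 2a - 3d$. The hypothesis says $e \geq 2$, and $u \geq 1$ if and only if $a < 2d$. Now apply Theorem \ref{thm: main} and Remark \ref{rem: nondominant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: GMC false}]
The variety $X' = (X_{3,6})^r \times \PP^{N-13r}$ is smooth, Fano, and rational, so $\Br(X') = 0$. Let $\beta$ be the class equal to $(3,5)$ on the first $j$ factors, to $(1,3)$ on the next $r-j$ factors, and to the class of a line on the last factor if $N > 13r$. It is interior to $\Nef_1(X')$, so $t\beta \in \tau + \Nef_1(X')$ for all large integers $t$.

For $t \geq 2$, the class $(3t,5t)$ has $u = e = t$ and two dominant components, while $(t,3t)$ has only the balanced one. Thus $\Mor(\PP^1,X',t\beta)$ has exactly $2^j$ dominant components. All are Manin by Proposition \ref{prop: manin}, and there are no other Manin components by Remark \ref{rem: nondominant}.
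\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: average}]
On $X_{3,6}$ the classes $(0,1)$, $(1,2)$, and $(2,3)$ have anticanonical degrees $4$, $9$, and $14$. The nef classes of degree at most $T$ therefore form a triangle of area $T^2/56$. Those with $a \leq 2d$ form a triangle of area $T^2/252$. Theorem \ref{thm: triples} covers all but $O(T)$ of the integral classes in the first triangle, and each remaining class has at most two Manin components by Proposition \ref{prop: components}. Classes that are not nef have none. The ratio in (1) thus tends to $1 + \frac{56}{252} = \frac{11}{9}$.

For (2), the class $N\alpha_0$ has $2a - md = N(3m-8) \geq m-1$. Solving $N\alpha_0 = u\,(2,m) + e\,(1,m-1)$ gives $u = N/(m-2) > 0$ and $e = 3N - 2u \geq N \geq 2$. These are integers exactly when $m-2$ divides $N$, so the claim follows from Theorem \ref{thm: main}.
\end{proof}

\begin{rem}
It is essential that $f$ is not Galois. Suppose $g : Y' \to X'$ is an $a$-cover of a smooth Fano variety inducing a Galois extension of function fields. Since $X'$ is simply connected, the extension ramifies over some prime divisor $B \subset X'$. Every component of $g^*B$ then lies in the ramification divisor. Hence $B.g_*\gamma = 0$ for every nef class $\gamma$ with $K_{Y'/X'}.\gamma = 0$, and the classes $g_*\gamma$ avoid a suitable translate of $\Nef_1(X')$. In our examples, a split curve avoids $R$ but still meets $\Delta$, because the $m-1$ unchosen points may collide with each other.
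\end{rem}

\end{document}
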